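\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=1in]{geometry}
\usepackage[bookmarks=false]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}

\newcommand{\sG}{\mathscr{G}}
\newcommand{\Gnp}{\mathbb{G}(n,p)}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\rainbow}{\stackrel{\mathrm{rbw}}{\longrightarrow}}
\DeclareMathOperator{\Pro}{\mathbb{P}}
\DeclareMathOperator{\Ex}{\mathbb{E}}
\DeclareMathOperator{\tw}{tw}
\let\eps=\varepsilon
\let\phi=\varphi

\title{Rainbow cliques in randomly perturbed graphs of every density}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Write $G \rainbow H$ if every proper edge-colouring of $G$ contains a rainbow copy of $H$. We determine the threshold for the property $G\cup\Gnp\rainbow K_s$, where $G$ is an arbitrary $n$-vertex graph of edge-density at least $d$, for every $s$ and every $0<d<1$. Aigner-Horev, Danon, Hefetz and Letzter had found it for $d\le 1/2$ and $s\notin\{6,8\}$.

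Let $1-\frac1{k-1}<d\le 1-\frac1k$. The threshold is $n^{-2/(\lceil s/k\rceil+1)}$ for all $s\ge 3k+2$. For $k<s\le 3k+1$ it is smaller; for instance, it is $n^{-1-1/(3(s-k)-2)}$ when $k<s\le 2k$. We also prove a supersaturation result for an arbitrary graph $H$ in place of $K_s$, with a matching $0$-statement when $H$ is sufficiently dense.
\end{abstract}

\section{Introduction}

In the model of \emph{randomly perturbed graphs}, due to Bohman, Frieze and Martin~\cite{BFM}, the edges of the binomial random graph $\Gnp$ are added to a deterministic graph $G$ on $[n]$, the \emph{seed}. One asks how large $p$ must be for the union to have a given property asymptotically almost surely (a.a.s.), whichever dense seed was chosen. For a constant $0<d<1$, let $\sG_{d,n}$ be the family of graphs on $[n]$ with at least $d\binom n2$ edges, and let $k=k(d)\ge2$ be the integer satisfying
\begin{equation}\label{eq:k}
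1-\frac1{k-1}<d\le 1-\frac1k .
\end{equation}
The thresholds for containing a clique~\cite{BFKM} or any other fixed graph~\cite{KST} depend on $d$ only through $k$. Ramsey properties of the model were studied by Krivelevich, Sudakov and Tetali~\cite{KST} and by Das and Treglown~\cite{DT}, among others.

We are concerned with an anti-Ramsey property. An edge-coloured graph is \emph{rainbow} if its edges have distinct colours, and $G\rainbow H$ means that every proper edge-colouring of $G$ contains a rainbow copy of $H$. R\"odl and Tuza~\cite{RT} were the first to study this property in $\Gnp$. Put
\[
m_2(H):=\max\left(\{1\}\cup\left\{\frac{e(I)-1}{v(I)-2}: I\subseteq H,\ v(I)\ge3\right\}\right).
\]
This is the usual maximum $2$-density when $H$ contains a cycle; in particular $m_2(K_r)=(r+1)/2$ for $r\ge3$. Kohayakawa, Konstadinidis and Mota~\cite{KKM} proved that a.a.s.\ $\Gnp\rainbow H$ when $p\ge Cn^{-1/m_2(H)}$. This bound is the threshold for $K_r$ with $r\ge5$, by results of Nenadov, Person, \v{S}kori\'c and Steger~\cite{NPSS} and of Kohayakawa, Mota, Parczyk and Schnitzer~\cite{KMPS}. Kuperwasser~\cite{Kup}, using a reduction from~\cite{BHHLM,NPSS}, showed that it is the threshold whenever $m_2(H)\ge19$. For $K_4$ the threshold is lower, namely $n^{-7/15}$~\cite{KMPS}.

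The perturbed version of the problem was introduced by Aigner-Horev, Danon, Hefetz and Letzter~\cite{large,small}, who treated the range $d\le1/2$. The main theorem of~\cite{large} gives the threshold $n^{-1/m_2(K_{\lceil s/2\rceil})}$ for $K_s$ with $s\ge9$. For $s=3,4,5,7$ they found the thresholds $n^{-2}$, $n^{-5/4}$, $n^{-1}$ and $n^{-7/15}$. For $K_6$ and $K_8$ they proved the upper bounds $n^{-2/3}$ and $n^{-2/5}$, and lower bounds that are smaller by a factor of $n^{\eps}$. The case $d>1/2$ is raised in~\cite{small} and left open there.

\subsection{Our results}

We call $\hat p=\hat p(n)$ a \emph{threshold} for $\sG_{d,n}\cup\Gnp\rainbow H$ if the following two statements hold. The \emph{$1$-statement} is that, for $p=\omega(\hat p)$, every sequence of seeds $G\in\sG_{d,n}$ a.a.s.\ satisfies $G\cup\Gnp\rainbow H$. The \emph{$0$-statement} is that, for $p=o(\hat p)$, some sequence of seeds a.a.s.\ does not.

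If $s\le k(d)$, then every large seed already satisfies $G\rainbow K_s$, by a theorem of Keevash, Mubayi, Sudakov and Verstra\"ete~\cite{KMSV}. Our main result covers all other pairs $(d,s)$.

\begin{theorem}\label{thm:main}
Let $0<d<1$, let $k=k(d)$ and let $s>k$. Write $s=(r-1)k+t$, where $r=\lceil s/k\rceil$ and $1\le t\le k$. Then the threshold for $\sG_{d,n}\cup\Gnp\rainbow K_s$ is
\[
\begin{cases}
n^{-1-1/(3t-2)} & \text{if } r=2,\\
n^{-1} & \text{if } r=3 \text{ and } t=1,\\
n^{-2/3} & \text{if } r=3 \text{ and } t\ge2,\\
n^{-7/15} & \text{if } r=4 \text{ and } t=1,\\
n^{-2/(r+1)} & \text{if } r=4 \text{ and } t\ge2, \text{ or if } r\ge5.
\end{cases}
\]
\end{theorem}

For $k=2$ this recovers the clique thresholds of~\cite{large,small}, and shows that the thresholds for $K_6$ and $K_8$ are exactly $n^{-2/3}$ and $n^{-2/5}$.

The last $1$-statement is a special case of a supersaturation result for arbitrary graphs. Define
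\[
\mu_k(H):=\min\ \max_{i\in[k]} m_2(H[U_i]),
\]
where the minimum is over all partitions of $V(H)$ into $k$ possibly empty sets $U_1,\dots,U_k$.

\begin{theorem}\label{thm:general}
Let $0<d<1$, let $k=k(d)$, and let $H$ be a graph. Let $U_1,\dots,U_k$ be a partition attaining $\mu:=\mu_k(H)$, and put $e^*:=\sum_i e(H[U_i])$. There are constants $c,C>0$ for which the following hold.
\begin{enumerate}
\item Suppose that $p\ge Cn^{-1/\mu}$ and $np\to\infty$. Then, for every sequence of seeds $G\in\sG_{d,n}$, a.a.s.\ every proper colouring of $G\cup\Gnp$ contains $\Omega(n^{v(H)}p^{e^*})$ rainbow copies of $H$.
\item Suppose that $\mu\ge18$ and $p\le cn^{-1/\mu}$. Then, for some sequence of seeds $G\in\sG_{d,n}$, a.a.s.\ $G\cup\Gnp$ has a proper colouring with no rainbow copy of $H$.
\end{enumerate}
\end{theorem}

For $H=K_{kr}$ with $r\ge3$, Part~1 gives $\Omega\big(n^{kr}p^{k\binom r2}\big)$ rainbow copies. The case $k=2$ and $p=\omega(n^{-1/\mu})$ of this count is in~\cite{large}. Part~2 rests on a colouring theorem of Kuperwasser~\cite{Kup}. Theorem~\ref{thm:main} shows that it needs some lower bound on $\mu$. We do not determine the threshold for general graphs with $\mu_k(H)<18$.

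\subsection{Overview of the proof of Theorem~\ref{thm:main}}

For the $1$-statement, we choose graphs $F_1,\dots,F_k$ and count the copies of them in $\Gnp$ that are completely joined to one another in the seed. A second moment argument shows that few of these configurations repeat a colour, except in a few specified positions. To deal with repetitions inside one $F_i$, we show that above $n^{-1/m_2(F_i)}$ almost all copies of $F_i$ are rainbow, in every proper colouring (Proposition~\ref{prop:almost-all}). The proof groups the colours into boundedly many classes, as in~\cite{KKM}, and uses a two-round exposure in the manner of R\"odl and Ruci\'nski~\cite{RR}. Only two edges of each copy are taken from the first round. As a result Janson's inequality suffices, and we need neither the regularity lemma nor the K{\L}R theorem, both of which are used in~\cite{large}.

For the $0$-statement, the seed is the Tur\'an graph. We follow the plan of~\cite{small}: a few colours are shared between the vertex classes, and repetitions are arranged on the edges between classes. The new tool is Lemma~\ref{lem:forest}, which does this for an arbitrary forest. Its special case for stars amounts to the DP-colouring obstruction for complete multigraphs in~\cite{BKP}. The lemma settles the case $r=2$ at once. For $r\in\{3,4\}$ it reduces the problem to covering the relevant copies of $K_r$ by a forest of maximum degree three. We build this forest while tracking a potential function of the kind used in~\cite{KMPS,small}. A first moment bound for all subgraphs of bounded treewidth (Lemma~\ref{lem:sparse}) lets us work up to the threshold.

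\section{Preliminaries}\label{sec:pre}

Throughout, $R\sim\Gnp$, colourings are edge-colourings, and $n$ is large. In a statement that holds a.a.s., the $o(\cdot)$ terms are uniform over all choices quantified in the statement.

An \emph{embedding} of $F$ in a graph on $[n]$ is an injection $\phi:V(F)\to[n]$ that maps edges to edges. Put $N_F:=n^{v(F)}p^{e(F)}$. For $I\subseteq F$, there are $O(n^{2v(F)-v(I)})$ pairs of injections with $\phi(F)\cap\phi'(F)\cong I$. Hence the expected number of such pairs in which both maps are embeddings in $R$ is
\begin{equation}\label{eq:pairs}
O(N_F^2/N_I).
\end{equation}

We use Janson's inequality and the supersaturation theorem of Erd\H{o}s and Simonovits.

\begin{theorem}[{\cite[Theorem~2.14]{JLR}}]\label{thm:janson}
Let $A_1,\dots,A_m$ be non-empty sets of pairs from $[n]$, not necessarily distinct, and let $X$ count the indices $i$ with $A_i\subseteq E(R)$. Put $\overline\Delta:=\sum p^{|A_i\cup A_j|}$, summing over all $(i,j)$ with $A_i\cap A_j\ne\emptyset$. Then $\Pro[X\le\Ex X-x]\le\exp(-x^2/2\overline\Delta)$ for $0\le x\le \Ex X$.
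\end{theorem}

\begin{theorem}[\cite{ES}]\label{thm:ES}
If $d>1-\frac1{k-1}$ and $L$ is a $k$-colourable graph, then $L$ has $\Omega(n^{v(L)})$ embeddings in every $G\in\sG_{d,n}$, where the implied constant depends only on $d$ and $L$.
\end{theorem}

We also need two results on colourings without rainbow copies. Let $m(L)$ be the maximum of $e(I)/v(I)$ over the non-empty subgraphs $I$ of $L$.

\begin{theorem}[\cite{KMPS}]\label{thm:KMPS}
Suppose that $r\ge5$ and $p=o(n^{-2/(r+1)})$, or that $r=4$ and $p=o(n^{-7/15})$. Then a.a.s.\ $R$ has a proper colouring with no rainbow $K_r$.
\end{theorem}

\begin{theorem}[{\cite[Theorem~1.4]{Kup}}]\label{thm:Kup}
Every graph $L$ with $m(L)\ge18$ has a proper colouring in which every rainbow subgraph $F$ satisfies $m_2(F)<m(L)$.
\end{theorem}

Finally, we recall some standard facts about the treewidth $\tw(L)$. It does not increase on passing to a subgraph, and deleting a vertex lowers it by at most one. If $L\cap L'$ is complete or empty, then $\tw(L\cup L')=\max\{\tw(L),\tw(L')\}$. A graph with $v>w$ vertices and treewidth at most $w$ is a spanning subgraph of a $w$-tree. A $w$-tree on $v$ vertices has at most $wv$ edges, and there are $\binom vw(w(v-w)+1)^{v-w-2}$ of them on a given vertex set~\cite{BP}.

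\section{Properties of $\Gnp$}

\subsection{Concentration results}

For $j\in\{1,2\}$, call a graph $F$ \emph{$j$-abundant} (for the given $p$) if $N_I/n^{j-1}\to\infty$ for every $I\subseteq F$ with $v(I)\ge j$. A $2$-abundant graph is $1$-abundant, and so is a disjoint union of $1$-abundant graphs.

\begin{lemma}\label{lem:second}
Let $j\in\{1,2\}$ and let $F$ be $j$-abundant.
\begin{enumerate}[label=(\alph*)]
\item If $\C$ is a fixed set of $\Omega(n^{v(F)})$ injections $V(F)\to[n]$, then a.a.s.\ $(1+o(1))|\C|p^{e(F)}$ of them are embeddings of $F$ in $R$.
\item A.a.s., for every $j$-set $S\subseteq V(F)$ and every set $\Sigma$ of at most $n^{j-1}$ maps $S\to[n]$, only $o(N_F)$ embeddings $\phi$ of $F$ in $R$ satisfy $\phi|_S\in\Sigma$.
\end{enumerate}
\end{lemma}

\begin{proof}
By~\eqref{eq:pairs}, the count in~(a) has variance $o(N_F^2)$, so Chebyshev's inequality applies.

For~(b), let $X_\sigma$ be the number of embeddings extending $\sigma:S\to[n]$. Then $\sum_\sigma X_\sigma^2$ counts pairs of embeddings that agree on $S$. Their images share at least $j$ vertices. By~\eqref{eq:pairs} and Markov's inequality, a.a.s.\ $\sum_\sigma X_\sigma^2=o(N_F^2/n^{j-1})$. The Cauchy--Schwarz inequality now gives $\sum_{\sigma\in\Sigma}X_\sigma\le\big(|\Sigma|\sum_\sigma X_\sigma^2\big)^{1/2}=o(N_F)$.
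\end{proof}

\subsection{Rainbow supersaturation in $\Gnp$}

Suppose that $p\ge Cn^{-1/m_2(F)}$ with $C\ge1$. By the definition of $m_2$, every $I\subseteq F$ satisfies
\begin{equation}\label{eq:m2}
N_I\ge n^2p\quad\text{if } e(I)=1,\qquad\qquad N_I\ge Cn^2p\quad\text{if } e(I)\ge2 .
\end{equation}
In particular, $F$ is $2$-abundant if also $np\to\infty$.

\begin{proposition}\label{prop:almost-all}
For every graph $F$ and every $\eps>0$ there is $C>0$ with the following property. If $p\ge Cn^{-1/m_2(F)}$ and $np\to\infty$, then a.a.s., in every proper colouring of $R$, at most $\eps N_F$ embeddings of $F$ have a non-rainbow image.
\end{proposition}

\begin{proof}
Fix two disjoint edges $e_1,e_2$ of $F$, and assume that $\eps<1/3$. Call $R$ \emph{bad} if, in some proper colouring, at most $(1-3\eps)N_F$ embeddings map $e_1$ and $e_2$ to edges of different colours. There are a.a.s.\ $(1+o(1))N_F$ embeddings in all, and only disjoint edges can share a colour. After summing over the pairs $e_1,e_2$ and rescaling $\eps$, it therefore suffices to prove that $\Pro[R\text{ is bad}]\to0$.

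Let $q:=\lceil2/\eps\rceil$, let $\theta>0$ be small in terms of $F$ and $\eps$, and let $C:=\theta^{-4}$. Write $R=R_0\cup R_1$, where $R_0\sim\mathbb G(n,\theta p)$ and $R_1\sim\mathbb G(n,p_1)$ are independent and $1-p=(1-\theta p)(1-p_1)$. Then $(1-\theta)p\le p_1\le p$.

Since $n\theta p\to\infty$, every graph of maximum degree at most two is $1$-abundant for the probability $\theta p$. By Lemma~\ref{lem:second}(a), a.a.s.\ $2e(R_0)=(1+o(1))\theta pn^2$, and each such graph $Q$ on at most eight vertices has at most $2n^{v(Q)}(\theta p)^{e(Q)}$ embeddings in $R_0$. Fix an $R_0$ with these properties, and note that $n=o(e(R_0))$.

Let $F^-$ be $F$ with the edges $e_1,e_2$ deleted. Let $\A$ be the set of injections $V(F)\to[n]$ that map $e_1$ and $e_2$ to edges of $R_0$. Call a map $\chi:E(R_0)\to[q]$ \emph{balanced} if it takes each value at most $\eps e(R_0)$ times. For such a map, let $\A_\chi$ consist of those $\phi\in\A$ with $\chi(\phi(e_1))\ne\chi(\phi(e_2))$. Let $X_\chi$ count the members of $\A_\chi$ that embed $F^-$ in $R_1$. Choosing the images of $e_1$, of $e_2$ and of the other vertices in turn gives $|\A_\chi|\ge(1-\eps-o(1))\theta^2p^2n^{v(F)}$. As $\theta$ is small,
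\[
\Ex X_\chi=|\A_\chi|\,p_1^{e(F)-2}\ge(1-3\eps/2)\theta^2N_F .
\]

To bound $\overline\Delta$, consider the pairs $\phi,\phi'\in\A$ for which $\phi(F^-)$ and $\phi'(F^-)$ share an edge. Sort them into $O(1)$ patterns according to which vertices they identify. For a given pattern, let $I:=\phi(F)\cap\phi'(F)$, and let $Q$ be the graph formed by the images of $e_1,e_2$ under both maps. Then $Q$ is a union of two matchings, so there are at most $2n^{2v(F)-v(I)}(\theta p)^{e(Q)}$ pairs with this pattern. For each of them, $\phi(F^-)\cup\phi'(F^-)$ has at least $2e(F)-e(I)-e(Q)$ edges. So the pattern contributes at most $2\theta^{e(Q)}N_F^2/N_I$.

If $e(I)=1$, then the only common edge comes from $F^-$ under both maps, and so $e(Q)=4$. If $e(I)\ge2$, then $N_I\ge\theta^{-4}n^2p$ by~\eqref{eq:m2}. In both cases the contribution is at most $2\theta^4N_F^2/(n^2p)$. Thus $\overline\Delta\le A\theta^4N_F^2/(n^2p)$, where $A$ depends only on $F$. Theorem~\ref{thm:janson} gives
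\[
\Pro\left[X_\chi\le(1-2\eps)\theta^2N_F\right]\le\exp\left(-\eps^2n^2p/(8A)\right).
\]
(If $F^-$ has no edges, then $X_\chi$ is constant and this is trivial.) There are at most $q^{\theta pn^2}$ maps $\chi$. For small enough $\theta$, it follows that a.a.s.\ $X_\chi>(1-2\eps)\theta^2N_F$ for all balanced $\chi$.

Every proper colouring of $R_0$ can be coarsened to a balanced map. Indeed, take the colour classes one at a time and give each a value that is currently least used. Each value then ends up on at most $e(R_0)/q+n/2\le\eps e(R_0)$ edges. Hence the following event $\Y$ holds a.a.s.: in every proper colouring of $R$, more than $(1-2\eps)\theta^2N_F$ embeddings of $F$ in $R$ map $e_1,e_2$ to differently coloured edges of $R_0$.

Now condition on a bad $R$ instead, and fix a colouring witnessing that it is bad. Each edge of $R$ lies in $R_0$ independently with probability $\theta$. For this colouring, the number of embeddings counted in $\Y$ therefore has expectation at most $(1-3\eps)\theta^2N_F$. By Markov's inequality, $\Pro[\Y\mid R]\le(1-3\eps)/(1-2\eps)\le1-\eps$. Consequently $\eps\Pro[R\text{ is bad}]\le1-\Pro[\Y]=o(1)$.
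\end{proof}

\subsection{Subgraphs of bounded treewidth}

The subgraphs in the next lemma may have any number of vertices.

\begin{lemma}\label{lem:sparse}
For every rational $\mu>0$ and integer $w\ge1$ there is $c>0$ such that the following holds. If $p\le cn^{-1/\mu}$, then a.a.s.\ every non-empty $L\subseteq R$ with $\tw(L)\le w$ satisfies $e(L)\le\mu v(L)$. If $p=o(n^{-1/\mu})$, then a.a.s.\ this inequality is always strict.
\end{lemma}

\begin{proof}
By the facts recalled in Section~\ref{sec:pre}, at most $2^{wv}\cdot2^v(wv)^v\le A^vv!$ graphs on a given set of $v$ vertices have treewidth at most $w$, where $A=A(w)$. For $\gamma\ge0$, the expected number of such subgraphs of $R$ with $e(L)\ge\mu v(L)+\gamma$ is thus at most
\[
\sum_{v\ge1}\binom nvA^vv!\,p^{\mu v+\gamma}\le p^\gamma\sum_{v\ge1}(Anp^\mu)^v .
\]
For the first assertion, choose $c$ with $Ac^\mu\le1/2$, and let $1/\gamma$ be the denominator of $\mu$. For the second, take $\gamma=0$.
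\end{proof}

\section{Colourings of joins}

We first identify the colour repetitions that cannot be forced in most copies of a join. We then show how to force the remaining ones along a forest.

Let $F_1,\dots,F_k$ be graphs and let $F$ be their disjoint union. Their \emph{join} $F^\vee$ is obtained from $F$ by adding all edges between different $F_i$. Given a seed $G$, call an injection $\phi:V(F)\to[n]$ \emph{joined} if it embeds $F$ in $R$ and maps all other edges of $F^\vee$ to edges of $G$.

Given also a proper colouring of $G\cup R$, a \emph{clash} of a joined map $\phi$ is a pair of edges of $F^\vee$ whose images have the same colour. These edges are disjoint, so a clash has four vertices. We call $\phi$ \emph{clean} if no clash has exactly one vertex in some $F_i$, and no clash has exactly two vertices in a $2$-abundant $F_i$. The following is immediate.
\begin{equation}\label{eq:clean}
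\parbox{0.85\textwidth}{If all but at most one of $F_1,\dots,F_k$ are $2$-abundant, then each clash of a clean map lies inside a single $F_i$.}
\end{equation}

\begin{proposition}\label{prop:clean}
Let $k=k(d)$ and let $F_1,\dots,F_k$ be $1$-abundant. There is $\eta>0$, depending only on $d$ and these graphs, such that for every sequence of seeds $G\in\sG_{d,n}$, a.a.s.\ every proper colouring of $G\cup R$ admits at least $\eta N_F$ clean maps.
\end{proposition}

\begin{proof}
Apply Theorem~\ref{thm:ES} to the complete multipartite graph with classes $V(F_i)$. Then apply Lemma~\ref{lem:second}(a) to $F$ and the resulting set of injections. This shows that a.a.s.\ there are at least $2\eta N_F$ joined maps, for a suitable $\eta$. Assume also that each $F_i$ has $(1+o(1))N_{F_i}$ embeddings in $R$, and satisfies the conclusion of Lemma~\ref{lem:second}(b) for each $j$ for which it is $j$-abundant.

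Fix a proper colouring, an index $i$, and two disjoint edges of $F^\vee$. Let $S$ be the set of their vertices in $F_i$, and suppose that $j:=|S|\in\{1,2\}$ and that $F_i$ is $j$-abundant. It suffices to show that these two edges form a clash for only $o(N_F)$ joined maps $\phi$. There are $O(N_F/N_{F_i})$ choices for $\phi$ outside $F_i$; fix one.

If $S=\{a\}$, then the edge not containing $a$ determines the colour of the clash. As the colouring is proper, there is at most one choice for $\phi(a)$. If $S=\{a,b\}$, choose $\phi(a)$ in one of $n$ ways. Now the image of the edge not containing $b$ is known, and so is the image of the neighbour of $b$ in the other edge. This leaves at most one choice for $\phi(b)$. In both cases $\phi|_S$ has at most $n^{j-1}$ possible values. By Lemma~\ref{lem:second}(b), there are $o(N_{F_i})$ choices for $\phi$ on $F_i$.
\end{proof}

\begin{lemma}\label{lem:forest}
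Let $V_1,\dots,V_k$ be disjoint sets, and let $T$ be a forest each of whose edges lies inside one of them. Suppose that $T$ is properly coloured with colours from $[m]\times\Z_3$, and call the first coordinate of a colour its \emph{type}. Then the edges between different sets $V_i$ can be properly coloured, with new colours, so that any two edges of $T$ that have the same type and lie in different sets span a non-rainbow $K_4$.
\end{lemma}

\begin{proof}
We use disjoint palettes for different pairs of sets, so consider one pair $V_i,V_j$. Split the vertices into \emph{even} and \emph{odd} ones so that every edge of $T$ has one end of each parity. Identify the edges between $V_i$ and $V_j$ with the elements of $V_i\times V_j$, and define a graph $\Gamma$ on this set as follows.

Let $e=uv\subseteq V_i$ and $f=u'v'\subseteq V_j$ be edges of $T$ with colours $(a,\alpha)$ and $(a,\beta)$, where $u$ and $u'$ are even. If $\beta=\alpha$, then $e$ and $f$ already share a colour, and we do nothing. If $\beta=\alpha+1$, join $(u,u')$ to $(v,v')$. If $\beta=\alpha+2$, join $(u,v')$ to $(v,u')$. Label the new edge of $\Gamma$ by $(e,f)$. Finally, give each component of $\Gamma$ its own colour. Every required $K_4$ is now non-rainbow, and it remains to check that the colouring is proper.

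An edge of $\Gamma$ at the vertex $(x,y)$ has a label $(e,f)$ with $x\in e$ and $y\in f$, and it is determined by this label. Moreover, $\beta-\alpha$ equals $1$ if $x$ and $y$ have the same parity, and equals $2$ otherwise. So the colour of either of $e,f$ determines that of the other. Since $T$ is properly coloured, each of $e,f$ determines the other. Hence the labels of two different edges at $(x,y)$ differ in both coordinates.

A non-trivial path in $\Gamma$ therefore projects, in each coordinate, to a walk in $T$ that never uses an edge twice in succession. In a forest, such a walk has distinct ends. So any two vertices in a component of $\Gamma$ differ in both coordinates, which means that each colour class is a matching.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: $1$-statement}

We begin with the general supersaturation result.

\begin{proof}[Proof of Theorem~\ref{thm:general}, Part~1]
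Let $F_i:=H[U_i]$, so that $H$ is a spanning subgraph of $F^\vee$ and $N_F=n^{v(H)}p^{e^*}$. By~\eqref{eq:m2}, every $F_i$ is $2$-abundant. Take $\eta$ from Proposition~\ref{prop:clean}, and let $C\ge1$ be large enough for Proposition~\ref{prop:almost-all} to apply to each $F_i$ with $\eps=\eta/(4k)$. A.a.s., in every proper colouring there are at least $\eta N_F$ clean maps, and at most $(1+o(1))k\eps N_F$ of them have a clash inside some $F_i$. By~\eqref{eq:clean}, at least $\eta N_F/2$ clean maps have no clash at all. Each gives a rainbow copy of $H$, and each copy arises at most $v(H)!$ times.
\end{proof}

\begin{proof}[Proof of the $1$-statement of Theorem~\ref{thm:main}]
For $r\ge3$ we have $\mu_k(K_s)=(r+1)/2$. So Theorem~\ref{thm:general} covers the last case of the theorem. In each other case we choose $1$-abundant graphs $F_1,\dots,F_k$. By Proposition~\ref{prop:clean}, it is then enough to find a rainbow $K_s$ in the image of any clean map. We identify $F^\vee$ with this image and write $\psi$ for the colouring.

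\medskip\noindent\emph{Case $r=2$.} Let $F_1,\dots,F_t$ be stars with $3t-2$ edges, and let the other $F_i$ be single vertices. These are $1$-abundant for $p=\omega(n^{-1-1/(3t-2)})$. Let $c_i$ be the centre of the star $F_i$. We choose leaves $x_1,\dots,x_t$ of the stars in turn so that, for all $i<j$,
\[
\psi(c_jx_j)\ne\psi(c_ix_i),\qquad \psi(x_ix_j)\ne\psi(c_ic_j),\qquad \psi(c_ix_j)\ne\psi(x_ic_j).
\]
As $\psi$ is proper, each condition excludes at most one choice of $x_j$. At most $3(t-1)$ leaves are excluded in total, so the choice is possible. The vertices $c_i,x_i$ and the $k-t$ single vertices span a $K_{k+t}$. Since the map is clean, a clash in this clique would have vertex set $\{c_i,x_i,c_j,x_j\}$ for some $i<j$. The three conditions rule this out.

\medskip\noindent\emph{Case $r=3$, $t=1$.} Let $F_1=K_3$, and let $F_i=K_2$ for $i\ge2$. For $p=\omega(n^{-1})$, the triangle is $1$-abundant and the edge is $2$-abundant. No clash fits inside a single $F_i$, so by~\eqref{eq:clean} the join $K_{2k+1}$ is rainbow.

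\medskip\noindent\emph{Case $r=3$, $t\ge2$.} Let every $F_i$ be a triangle. Triangles are $2$-abundant for $p=\omega(n^{-2/3})$. As before, the join $K_{3k}$ is rainbow, and it contains $K_s$.

\medskip\noindent\emph{Case $r=4$, $t=1$.} Let $F_i=K_3$ for $i\ge2$, and let $F_1$ be the graph, used in~\cite{KMPS}, that consists of a triangle and four common neighbours of it. A subgraph of $F_1$ on $v\ge3$ vertices has at most $3v-6\le15v/7$ edges. So for $p=\omega(n^{-7/15})$, the graph $F_1$ is $1$-abundant and triangles are $2$-abundant. In $F_1$, each vertex of the triangle sends the colour of the opposite edge to at most one of the four common neighbours. Hence some common neighbour completes a rainbow $K_4$. By~\eqref{eq:clean}, this $K_4$ and $F_2,\dots,F_k$ span a rainbow $K_{3k+1}$.
\end{proof}

\section{Proof of Theorem~\ref{thm:main}: $0$-statement}\label{sec:zero}

Let $G$ be the balanced complete $k$-partite graph on $[n]$, with classes $V_1,\dots,V_k$. By~\eqref{eq:k}, $G\in\sG_{d,n}$. Let $R'$ be the union of the graphs $R[V_i]$, so that $G\cup R$ is the edge-disjoint union of $G$ and $R'$.

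Every copy of $K_s$ has at least $r$ vertices in some class. So, as in~\cite{large}, a proper colouring of $R'$ with no rainbow $K_r$ extends to one of $G\cup R$ with no rainbow $K_s$, by giving the edges of $G$ distinct new colours. Together with Theorem~\ref{thm:KMPS}, this settles the case $r\ge5$ and the case $r=4$, $t=1$. It also settles the case $r=3$, $t=1$, since $R$ is a.a.s.\ triangle-free for $p=o(n^{-1})$.

Next let $r=2$ and $p=o(n^{-1-1/(3t-2)})$. Then $R'$ is a.a.s.\ a forest of maximum degree at most $3(t-1)$, since the expected numbers of cycles and of stars with $3t-2$ edges tend to zero. If $t=1$, then $R'$ has no edges and we are done. Otherwise, colour $R'$ properly with $[t-1]\times\Z_3$ and apply Lemma~\ref{lem:forest}. A copy of $K_{k+t}$ has at most two vertices in each class, so it contains edges of $R'$ in $t$ different classes. Two of these have the same type, and so the copy is not rainbow.

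It remains to treat $r\in\{3,4\}$ with $t\ge2$. In both cases the assumption reads $p=o(n^{-2/(2r-3)})$. Put
\[
\rho(L):=(2r-3)v(L)-2e(L).
\]
By Lemma~\ref{lem:sparse} we may assume that
\begin{equation}\label{eq:rho}
\rho(L)\ge1\quad\text{for every non-empty }L\subseteq R'\text{ with }\tw(L)\le23 .
\end{equation}
The rest of the argument is deterministic. We shall apply Lemma~\ref{lem:forest} with a single type, and we call the three colours in $\Z_3$ \emph{special}. It suffices to find a proper colouring of $R'$ with the following properties.
\begin{enumerate}[label=(C\arabic*)]
\item\label{c1} The edges with special colours form a forest.
\item\label{c2} Every rainbow $K_r$ contains an edge with a special colour.
\item\label{c3} There is no rainbow $K_{r+1}$.
\end{enumerate}
Indeed, extend such a colouring by Lemma~\ref{lem:forest}. By~\ref{c3}, a rainbow $K_s$ would have at most $r$ vertices in each class. As $s\ge(r-1)k+2$, it would have exactly $r$ vertices in at least two classes. By~\ref{c2}, it would contain special edges in two classes, contrary to the lemma.

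\subsection{Blocks}

Call two copies of $K_r$ in $R'$ adjacent if they share at least $r-2$ vertices. A \emph{block} is the union of the copies in one connected component of this relation. Different blocks are edge-disjoint, and for $r=3$ they are vertex-disjoint. Every copy of $K_r$ or $K_{r+1}$ lies in a block.

We \emph{explore} a block $B$ from a \emph{root} $z\in V(B)$ as follows. Start with a set $U$ of $r-2$ vertices that contains $z$ and lies in a copy of $K_r$ in $B$. While $U\ne V(B)$, connectivity provides a copy of $K_r$ in $B$ with exactly one or exactly two vertices outside $U$. Add these vertices to $U$. This is a \emph{single} or a \emph{double} step, and we take a single step whenever one is available. Thus every copy of $K_r$ that appears in $B[U]$ in a double step contains both new vertices, and no copy of $K_{r+1}$ appears in such a step.

The \emph{cost} of a step is the amount by which it decreases $\rho(B[U])$. A single step adds $j\ge r-1$ edges and costs $2j-2r+3\ge1$. A double step adds $j\ge2r-3$ edges and has the even cost $2j-2(2r-3)\ge0$. So a step of cost zero glues a $K_r$ along a $K_{r-2}$, and keeps the treewidth at most the larger of its old value and three. Any other step raises the treewidth by at most two.

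Initially $\rho(B[U])$ equals $3$ if $r=3$, and $8$ if $r=4$. If it ever became non-positive, then at the first such moment at most eight steps would have had positive cost. We would have $\tw(B[U])\le19$, contradicting~\eqref{eq:rho}. Hence
\begin{equation}\label{eq:cost}
\text{the total cost is at most $2$ if $r=3$ and at most $7$ if $r=4$, and $\tw(B)\le19$.}
\end{equation}

\subsection{The case $r=3$}

Since $\rho(K_4)=0$, there is no $K_4$ in $R'$, which gives~\ref{c3}. Explore each block. By~\eqref{eq:cost} there are at most two single steps in it, and each adds exactly two edges. In a single step, mark one of the two new edges. In a double step, mark the edge between the two new vertices. Then every triangle contains a marked edge.

Each step marks one edge, and this edge has a new end, so the marked edges form a forest. The edges marked in double steps form a matching, so the forest has maximum degree at most three. Colour it properly with the special colours, and give all other edges of $R'$ distinct new colours. This yields~\ref{c1} and~\ref{c2}.

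\subsection{The case $r=4$}

Here blocks can share vertices, so we must control where their special edges meet. Call a block $B$ \emph{heavy} if its total cost is at least three, that is, if $\rho(B)\le5$.

\begin{lemma}\label{lem:order}
The heavy blocks can be ordered so that each shares at most one vertex with the union of its predecessors.
\end{lemma}

\begin{proof}
We treat each connected component of the union of the heavy blocks separately. Order its blocks so that each one after the first meets the union $L$ of its predecessors. We show by induction that the next block $B$ meets $L$ in exactly one vertex, and that the bounds $\rho(L)\le5$ and $\tw(L)\le19$ are maintained. They hold for the first block by~\eqref{eq:cost}.

Recall that $B$ and $L$ are edge-disjoint. If they share one vertex, then $\rho(L\cup B)=\rho(L)+\rho(B)-5\le5$ and $\tw(L\cup B)\le19$, as required. If they share exactly two vertices, put $B':=B$; then $\rho(L\cup B')\le5+5-10=0$. If they share more, explore $B$ and let $B'$ be the first graph $B[U]$ with at least three vertices in $L$. Then $B'$ has at most four vertices in $L$, and $\rho(L\cup B')\le5+8-15<0$. In the last two cases, deleting the shared vertices shows that $\tw(L\cup B')\le23$. This contradicts~\eqref{eq:rho}.
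\end{proof}

\begin{lemma}\label{lem:block}
Let $B$ be a block and let $z\in V(B)$. Then $B$ has a proper colouring satisfying~\ref{c1}--\ref{c3} in which no special colour appears at $z$. If $B$ is not heavy, then no special colour is used.
\end{lemma}

\begin{proof}
Explore $B$ from $z$. Along the way we mark some edges, which will receive special colours at the end, and we give \emph{ordinary} (non-special) colours to some unmarked edges. Call a clique \emph{settled} if two of its edges have the same ordinary colour. A vertex of a triangle is \emph{blocked} in that triangle if the opposite edge is coloured and its colour appears at the vertex. Let $D$ be the total cost of the steps taken so far. We maintain the following properties of $B[U]$.
\begin{enumerate}[label=(I\arabic*)]
\item\label{i1} The partial colouring is proper. The marked edges form a forest of maximum degree at most three that avoids $z$ and has at most $\max\{0,D-2\}$ edges.
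\item\label{i2} Every $K_4$ is settled or contains a marked edge.
\item\label{i3} Every $K_5$ is settled, unless it appeared in an \emph{exceptional} step, defined below.
\item\label{i4} If $D\le1$, then every triangle has at most $D+1$ blocked vertices.
\end{enumerate}
These hold initially. In describing a step, we write $D$ for its value before the step.

\medskip\noindent\emph{Double steps.} Let $x,y$ be the new vertices, and let $W$ be the set of their common neighbours in $U$. The cost is at least $4|W|-8$, so $|W|\le3$ by~\eqref{eq:cost}. As no single step is available, $B[W]$ is triangle-free. So it has either one edge $uv$, or two edges $uv$ and $vw$. Give $xu$ and $yv$ a common new colour. In the second case, give $xv$ and $yw$ another common new colour. This settles every new $K_4$, and there is no new $K_5$.

Property~\ref{i4} needs checking only when the cost is zero, in which case only $xu$ and $yv$ were coloured. Old triangles are unaffected. No old colour appears at $x$ or $y$, so in a new triangle only a vertex opposite to $xu$ or $yv$ can be blocked. There is at most one such vertex.

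\medskip\noindent\emph{Single steps.} Let $x$ be the new vertex, let $W$ be its neighbourhood in $U$, and let $j:=|W|\ge3$. The cost is $2j-5$, so $D+2j-5\le7$. A new $K_4$ consists of $x$ and a triangle in $W$. A new $K_5$ consists of $x$ and a $K_4$ in $W$; by~\ref{i2}, it is settled if $W$ spans no marked edge.

Suppose first that $D\le1$, so that no edge is marked and $j\le6$. Choose three vertices $a,b,c\in W$, including $z$ if $z\in W$. Mark the $j-3$ edges from $x$ to the rest of $W$. Since $j-3\le\min\{3,\max\{0,2j-7\}\}$, this respects~\ref{i1}. If $abc$ is a triangle, then by~\ref{i4} one of its vertices, say $a$, is not blocked in it. Give $bc$ a new colour if it has none, and give $xa$ the colour of $bc$. The colouring stays proper, and~\ref{i2} and~\ref{i3} hold.

Property~\ref{i4} needs checking only when $D=0$ and $j=3$. An old triangle gains at most one blocked vertex: this can only be $a$ if the colour of $bc$ is old, and only the vertex opposite to $bc$ if it is new. A new triangle contains one of the uncoloured edges $xb$ and $xc$, so it has at most two blocked vertices.

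Now suppose that $D\ge2$, so that $j\le5$. We colour nothing, and we mark at most $j-2\le2j-5$ edges, which respects the count in~\ref{i1}.
\begin{itemize}
\item Let $j=3$. Then $D\le6$, so at most four edges are marked, and at most one vertex lies on three of them. Mark an edge from $x$ to a vertex of $W\setminus\{z\}$ that lies on at most two marked edges.
\item Let $j=5$. Then $D=2$, so no edge is marked. Mark three edges from $x$ to $W\setminus\{z\}$.
\item Let $j=4$, and suppose that $W$ spans no marked edge. Here $D\le4$, so at most two edges are marked. Among the at least three vertices of $W\setminus\{z\}$, there are therefore two, $a$ and $b$, that are not joined by a path of marked edges. Mark $xa$ and $xb$.
\item Let $j=4$, and suppose that $W$ spans a marked edge $bc$. Again at most two edges are marked. Choose $a\in W\setminus\{b,c,z\}$ and mark $xa$. We call this step \emph{exceptional}.
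\end{itemize}
In each case the marked edges still form a forest of maximum degree at most three that avoids $z$. In the first three cases only two new edges are left unmarked, which gives~\ref{i2}, and every new $K_5$ is settled. In an exceptional step, every triangle in $W$ contains $a$ or the edge $bc$, which again gives~\ref{i2}. The only possible new $K_5$ is then $W\cup\{x\}$, and it contains the disjoint marked edges $xa$ and $bc$.

\medskip\noindent\emph{Completing the colouring.} If no step was exceptional, colour the marked forest properly with the three special colours. Otherwise, consider an exceptional step. It has $D\ge3$ by~\ref{i1}, and it costs three. The later steps cost at most $4-D\le1$ in total, so they mark at most $4-D$ edges and none of them is exceptional. At most $(D-2)+1+(4-D)=3$ edges are thus marked altogether. Give $xa$ and $bc$ the same special colour, and give the third marked edge, if there is one, a different special colour.

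Finally, give all remaining edges distinct new ordinary colours. Properties~\ref{i1}--\ref{i3} now give the lemma.
\end{proof}

Order the heavy blocks as in Lemma~\ref{lem:order}. Root each at the vertex it shares with its predecessors, if there is one, and choose all other roots arbitrarily. Colour every block by Lemma~\ref{lem:block}, using disjoint sets of ordinary colours, and give the remaining edges of $R'$ distinct new colours. By the choice of roots, the special forests of different blocks are vertex-disjoint. So the colouring of $R'$ is proper and satisfies~\ref{c1}--\ref{c3}. This completes the proof of Theorem~\ref{thm:main}. \qed

\section{Dense graphs other than cliques}

It remains to prove the $0$-statement for general $H$. We extend the reduction of~\cite{BHHLM,NPSS} from one graph to a finite family, using Lemma~\ref{lem:sparse}.

\begin{proof}[Proof of Theorem~\ref{thm:general}, Part~2]
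Write $\mu=a/b$ with positive integers $a,b$, and now put $\rho(L):=\mu v(L)-e(L)$. For $v(L)\ge3$, the inequality $\rho(L)\le2\mu-1$ says that $(e(L)-1)/(v(L)-2)\ge\mu$. Let $\F$ be the family of subgraphs $F\subseteq H$ that are minimal subject to $v(F)\ge3$ and $\rho(F)\le2\mu-1$.

Take the seed $G$ from Section~\ref{sec:zero}. By the definition of $\mu$, every copy of $H$ in $G\cup R$ contains a member of $\F$ inside some class $V_i$, and hence in $R$. It therefore suffices to colour $R$ properly with no rainbow member of $\F$.

Let $w:=(2a+1)v(H)$, take $c$ from Lemma~\ref{lem:sparse}, and assume that $\rho(L)\ge0$ for every $L\subseteq R$ with $\tw(L)\le w$. Call two copies of members of $\F$ in $R$ adjacent if they share an edge, and let $B$ be the union of the copies in one connected component of this relation. Build $B$ from a single edge, for which $\rho=2\mu-1$. At each step, add a copy $F$ that shares an edge with the current graph $L$ and is not contained in it. With $I:=L\cap F$, we have
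\[
\rho(L\cup F)=\rho(L)+\rho(F)-\rho(I).
\]
If $I=K_2$, then $\rho$ does not increase, and $\tw(L\cup F)\le\max\{\tw(L),v(H)\}$. Otherwise $v(I)\ge3$, and the minimality of $F$ gives $\rho(I)>2\mu-1\ge\rho(F)$. Then $\rho$ drops by at least $1/b$, while the treewidth grows by at most $v(H)$.

After $2a$ steps of the second kind we would have a subgraph with $\rho<0$ and treewidth at most $w$, which is impossible. Hence $\tw(B)\le w$, and consequently $m(B)\le\mu$. As $m(K_{37})=18\le\mu$, we may apply Theorem~\ref{thm:Kup} to the disjoint union of $B$ and $K_{37}$. This gives a proper colouring of $B$ with no rainbow member of $\F$. The different graphs $B$ are edge-disjoint. Colouring them with disjoint palettes, and all other edges with distinct new colours, completes the proof.
\end{proof}

\begin{thebibliography}{99}

\bibitem{large} E.~Aigner-Horev, O.~Danon, D.~Hefetz and S.~Letzter, \emph{Large rainbow cliques in randomly perturbed dense graphs}, SIAM J. Discrete Math. \textbf{36} (2022), 2975--2994; arXiv:1912.13512.

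\bibitem{small} E.~Aigner-Horev, O.~Danon, D.~Hefetz and S.~Letzter, \emph{Small rainbow cliques in randomly perturbed dense graphs}, European J. Combin. \textbf{101} (2022); arXiv:2006.00588.

\bibitem{BHHLM} N.~Behague, R.~Hancock, J.~Hyde, S.~Letzter and N.~Morrison, \emph{Thresholds for constrained Ramsey and anti-Ramsey problems}, arXiv:2401.06881.

\bibitem{BP} L.~W.~Beineke and R.~E.~Pippert, \emph{The number of labeled $k$-dimensional trees}, J. Combin. Theory \textbf{6} (1969), 200--205.

\bibitem{BKP} A.~Bernshteyn, A.~Kostochka and S.~Pron, \emph{On DP-coloring of graphs and multigraphs}, Sib. Math. J. \textbf{58} (2017), 28--36.

\bibitem{BFKM} T.~Bohman, A.~Frieze, M.~Krivelevich and R.~Martin, \emph{Adding random edges to dense graphs}, Random Structures Algorithms \textbf{24} (2004), 105--117.

\bibitem{BFM} T.~Bohman, A.~Frieze and R.~Martin, \emph{How many random edges make a dense graph Hamiltonian?}, Random Structures Algorithms \textbf{22} (2003), 33--42.

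\bibitem{DT} S.~Das and A.~Treglown, \emph{Ramsey properties of randomly perturbed graphs: cliques and cycles}, Combin. Probab. Comput. \textbf{29} (2020), 830--867.

\bibitem{ES} P.~Erd\H{o}s and M.~Simonovits, \emph{Supersaturated graphs and hypergraphs}, Combinatorica \textbf{3} (1983), 181--192.

\bibitem{JLR} S.~Janson, T.~{\L}uczak and A.~Ruci\'nski, \emph{Random Graphs}, Wiley, 2000.

\bibitem{KMSV} P.~Keevash, D.~Mubayi, B.~Sudakov and J.~Verstra\"ete, \emph{Rainbow Tur\'an problems}, Combin. Probab. Comput. \textbf{16} (2007), 109--126.

\bibitem{KKM} Y.~Kohayakawa, P.~B.~Konstadinidis and G.~O.~Mota, \emph{On an anti-Ramsey threshold for random graphs}, European J. Combin. \textbf{40} (2014), 26--41.

\bibitem{KMPS} Y.~Kohayakawa, G.~O.~Mota, O.~Parczyk and J.~Schnitzer, \emph{The anti-Ramsey threshold of complete graphs}, Discrete Math. \textbf{346} (2023), 113343.

\bibitem{KST} M.~Krivelevich, B.~Sudakov and P.~Tetali, \emph{On smoothed analysis in dense graphs and formulas}, Random Structures Algorithms \textbf{29} (2006), 180--193.

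\bibitem{Kup} E.~Kuperwasser, \emph{On the anti-Ramsey threshold}, arXiv:2501.03439.

\bibitem{NPSS} R.~Nenadov, Y.~Person, N.~\v{S}kori\'c and A.~Steger, \emph{An algorithmic framework for obtaining lower bounds for random Ramsey problems}, J. Combin. Theory Ser. B \textbf{124} (2017), 1--38.

\bibitem{RR} V.~R\"odl and A.~Ruci\'nski, \emph{Threshold functions for Ramsey properties}, J. Amer. Math. Soc. \textbf{8} (1995), 917--942.

\bibitem{RT} V.~R\"odl and Z.~Tuza, \emph{Rainbow subgraphs in properly edge-colored graphs}, Random Structures Algorithms \textbf{3} (1992), 175--182.

\end{thebibliography}

\end{document}
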